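\documentclass[12pt,notitlepage]{amsart}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Sets of Rich Lines and Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Szemer\'edi--Trotter theorem allows an $n\times n$ grid to carry $O(nK^3)$ lines with at least $n/K$ points each, while one slope accounts for at most $nK$ of them. We show that the excess is arithmetic in origin. If no two distinct slopes have an algebraic ratio, then there are only $nK\exp(O(1+\log^2K/\log n))$ such lines. This is the first case of a structure theorem that is sharp in every transcendence degree. For fixed $K$ we also describe the grid: once there are $C_mnK^{1+2/(m+1)}$ rich lines, most incidences come from progressions of rank at most $m$ over number fields of degree $O(\log K)$. The exponent is best possible for every $m$.
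\end{abstract}

\maketitle

\section{Introduction}

The Szemer\'edi--Trotter theorem limits the number of rich lines in a grid. Let $A\subset\C$ have size $n$, let $2\le K\le n/2$, and let $L$ be a set of lines $y=\lambda x+b$, $\lambda\neq0$, that are \emph{$n/K$-rich}, meaning that each contains at least $n/K$ points of $A\times A$. Write $I(L)$ for the number of incidences between $L$ and $A\times A$. Then
\begin{equation}\label{eq:ST}
|L|\ll nK^3,\qquad |L|\,n/K\le I(L)\ll n^2K^2.
\end{equation}
The inverse problem \cite[Problem 5.7]{CL} asks what structure is forced when there are many incidences.

Elekes \cite{E1,E2} showed that a large set of rich lines contains large families of parallel or concurrent lines. Borenstein and Croot \cite{BC} began the study of smaller sets of lines. Amirkhanyan, Bush, Croot and Pryby \cite{ABCP} proved that $n^\eps$ lines in general position cannot all be $n^{1-\delta}$-rich if $\delta$ is small. Quantitative results are due to Murphy \cite{M} and to Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}. These theorems describe $L$ up to powers of $K$, so they do not distinguish between $nK$ lines and $nK^3$ lines.

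The two ends of this range are very different. A union of about $K$ generic dilates of an arithmetic progression already carries $\gg nK$ rich lines. In contrast, the known sharp examples for the Szemer\'edi--Trotter theorem come from lattices in number fields \cite{GS,C}. The structural results of \cite{SS,KS,CSY} concern configurations that attain or nearly attain the bound. We prove that, for rich lines, number fields are forced almost as soon as the lower end is passed. Put
\[
\Psi_r(n,K)=\frac{(\log K)^{r+1}}{(\log n)^r}.
\]

\begin{theorem}\label{thm:main}
For every integer $r\ge1$ there is a constant $C_r$ with the following property.

Let $A\subset\C$ have size $n$, let $2\le K\le n/2$, and let $L$ be a set of $n/K$-rich lines. One can partition $A$ into $K^{O(1)}$ sets $A_i$ and discard at most
\[
C_r\,n^2\exp\bigl(C_r\Psi_r(n,K)\bigr)
\]
incidences so that, for all $i,j$, the ratios of the slopes of the remaining incidences in $A_i\times A_j$ generate a field of transcendence degree less than $r$ over $\Q$. When $r=1$, each of these fields is a number field of degree $K^{O(1)}$.
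\end{theorem}

In particular, if no two distinct slopes in $L$ have an algebraic ratio, then
\[
|L|\ll nK\exp\bigl(O(\log^2K/\log n)\bigr).
\]
For $n^{1-\delta}$-rich lines this is $n^{1+\delta+O(\delta^2)}$, where \eqref{eq:ST} gives $n^{1+3\delta}$. The function $\Psi_r$ has the correct order for every $r$.

We deduce Theorem~\ref{thm:main} from a theorem on sums of dilates, which is sharp in the same sense.

\begin{theorem}\label{thm:dilates}
For every integer $r\ge1$ there is a constant $C_r$ with the following property.

Let $A\subset\C$ have size $n\ge2$, let $K\ge2$, and let $\Lambda\subset\C\setminus\{0\}$ be a finite set with $|A+\lambda A|\le Kn$ for all $\lambda\in\Lambda$. If
\[
\min(|\Lambda|+1,\,n)>\exp\bigl(C_r\Psi_r(n,K)\bigr),
\]
then $\Q(\Lambda)$ has transcendence degree less than $r$. When $r=1$, its degree is $K^{O(1)}$.
\end{theorem}

Konyagin and \L aba \cite{KL} studied a single transcendental dilate, and Chang and Solymosi \cite{CS} obtained a related algebraicity theorem for four pencils of lines. The case $r=|\Lambda|=1$ above is the bound $|A+\lambda A|\ge e^{c\sqrt{\log n}}n$ of Conlon and Lim \cite{ConL}. The new point is that one transcendental dilate limits the number of all the other dilates, including the algebraic ones.

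When $K$ is fixed, as it is in the problems of \cite{E2}, we can describe the grid too. Let $F$ be a number field. An \emph{$F$-progression of rank $m$} is a set
\[
\{\varphi(k_1e_1+\dots+k_de_d): k_j\in\Z,\ |k_j|\le N_j\},\qquad d=m[F:\Q],
\]
where $e_1,\dots,e_d$ is a $\Q$-basis of $F^m$, the map $\varphi:F^m\to\C$ is $F$-linear, and the listed elements are distinct. In rank one this is a dilate of a lattice box in $F$.

\begin{theorem}\label{thm:rank}
For every integer $m\ge1$ and every $0<\eps<1$ there is $C=C(m,\eps)$, and for every $K\ge2$ there is $B=B(m,\eps,K)$, such that the following holds for $n\ge B$.

Let $A\subset\C$ have size $n$, and let $L$ be a set of $n/K$-rich lines with
\[
I(L)\ge Cn^2K^{2/(m+1)};
\]
this holds, for example, if $|L|\ge CnK^{1+2/(m+1)}$. Then all but $\eps I(L)$ of the incidences can be divided into at most $B$ classes of the following form. For each class there are a number field $F$ of degree $O(\log K)$, an $F$-progression $P$ of rank at most $m$ and size at most $Bn$, and numbers $x_0,y_0,\lambda_0$, such that the points lie in $(x_0+P)\times(y_0+\lambda_0P)$ and the slopes lie in $\lambda_0F$.
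\end{theorem}

Thus lattice boxes in number fields are forced already by $CnK^2$ lines, a factor $K$ below the Szemer\'edi--Trotter bound. Progressions of ranks $2,3,\dots$ explain the counts down to $nK^{5/3},nK^{3/2},\dots$, and all these thresholds are sharp.

These results do not settle the general inverse problem. They concern Cartesian products, Theorem~\ref{thm:main} improves on \eqref{eq:ST} only when $K$ is below a small power of $n$, and we give no estimate for $B$.

Sections 2 and 3 collect the tools. Theorem~\ref{thm:dilates} is proved in Section 4. Section 5 passes from rich lines to sums of dilates, and Section 6 completes the proof of Theorem~\ref{thm:main}. Section 7 contains the examples showing sharpness, and Section 8 proves Theorem~\ref{thm:rank}.

\section{Major Tools}

Logarithms are natural, and implied constants are absolute unless a subscript indicates otherwise. A set of concurrent lines is a \emph{star family}. We identify a line with the affine map of which it is the graph.

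\begin{theorem}[Szemer\'edi--Trotter; T\'oth \cite{T}, Zahl \cite{Z}]\label{thm:ST}
Between $a$ points and $b$ lines in $\C^2$ there are $O((ab)^{2/3}+a+b)$ incidences.
\end{theorem}

\begin{theorem}[Petridis--Roche-Newton--Rudnev--Warren \cite{PRRW}]\label{thm:energy}
If every parallel family and every star family in a finite set $L$ of invertible affine maps of $\C$ has size at most $k$, then
\[
\#\{(f,g,f',g')\in L^4:f^{-1}g=f'^{-1}g'\}\ll k^{1/2}|L|^{5/2}.
\]
\end{theorem}

We use the following standard facts from \cite{TV}, for finite nonempty subsets of $\C$. Here $E(U,V)$ counts the solutions of $u+v=u'+v'$.
\begin{itemize}
\item \emph{Ruzsa's inequality:} $|U-V||W|\le|U+W||V+W|$.
\item \emph{Ruzsa's covering lemma:} if $|U+V|\le T|U|$ or $|U-V|\le T|U|$, then $V$ is covered by at most $T$ translates of $U-U$.
\item \emph{Pl\"unnecke--Ruzsa:} if $|U+V|\le T|U|$, then every signed sum of $k$ copies of $V$ has size at most $T^k|U|$.
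\item \emph{Balog--Szemer\'edi--Gowers:} if $T\ge2$ and $E(U,U)\ge|U|^3/T$, then some $U'\subseteq U$ has $|U'|\ge T^{-O(1)}|U|$ and $|U'+U'|\le T^{O(1)}|U'|$.
\end{itemize}

A progression $\{\sum_{j\le d}k_j\xi_j:|k_j|\le N_j\}$ has \emph{dimension} $d$ and \emph{volume} $\prod(2N_j+1)$. It is \emph{proper} if its size equals its volume.

\begin{theorem}\label{thm:freiman}
Let $U\subset\C$ be finite and nonempty, with $|U+U|\le T|U|$ and $T\ge2$.
\begin{enumerate}
\item[(i)] \emph{(Gowers--Green--Manners--Tao \cite{GGMT})} Some affine $\Q$-subspace of dimension $O(\log T)$ contains at least $T^{-O(1)}|U|$ elements of $U$.
\item[(ii)] \emph{(Freiman--Bilu; see \cite{GT})} The set $U$ is covered by $O_T(1)$ translates of a progression of dimension $O(\log T)$ and volume $O_T(|U|)$.
\end{enumerate}
\end{theorem}

Also, an improper progression $P\subset\C$ of dimension $d$ lies in a translate of a progression of smaller dimension and volume $O_d(|P|)$ \cite[Theorem 3.40]{TV}.

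All random variables below have finite support. We write $H$ for Shannon entropy and $U_B$ for a uniform element of $B$. The entropic Ruzsa distance is
\[
d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is symmetric, satisfies the triangle inequality, and is at least $\frac12|H(X)-H(Y)|$. The next statement is the torsion-free case of \cite[Proposition 1.2 and Theorem 1.3]{GMT}.

\begin{theorem}[Green--Manners--Tao]\label{thm:GMT}
There is $\eps_0>0$ such that, for $\C$-valued $X$ and $Y$:
\begin{enumerate}
\item[(i)] some finite nonempty set $B$ satisfies $d[U_B;Y]\le6d[X;Y]+\log2$;
\item[(ii)] if $d[X;Y]\le\eps_0$, then $H(Y)\le24\,d[X;Y]$.
\end{enumerate}
\end{theorem}

\section{Preliminary Definitions and Facts}

For a subset $S$ of an abelian group, let $S^{(j)}$ be its $j$-fold sumset. The first lemma uses the triangulation argument of Matolcsi and Ruzsa \cite{MR}.

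\begin{lemma}\label{lem:growth}
If a finite subset $S$ of a torsion-free abelian group contains $0$ and $r$ linearly independent elements, then $|S^{(j)}|\gg_r j^r|S|$ for all $j\ge r+1$.
\end{lemma}

\begin{proof}
After a generic linear map we may assume that $S\subset\Q^r$ has affine dimension $r$. Triangulate its convex hull with vertex set $S$. The simplices are connected through their facets, so there are at least $|S|-r\ge|S|/(r+1)$ of them. The $j$-fold dilate of each simplex has in its interior the $\binom{j-1}{r}$ sums of $j$ vertices that use every vertex. These interiors are disjoint.
\end{proof}

The next lemma has no additive error term. This will allow us to sum it over any number of scales.

\begin{lemma}\label{lem:level}
Let $X,Y$ be $\C$-valued, and let $c$ be uniform on a set of $q\ge1$ nonzero complex numbers. Then
\[
\min\bigl(H(Y),\log(q+1)\bigr)\ll\E_c\,d[X;cY].
\]
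\end{lemma}

\begin{proof}
Let $\kappa$ be the average on the right. If $\kappa\le\eps_0$, use Theorem~\ref{thm:GMT}(ii). Suppose that $\kappa>\eps_0$. At least $q/2$ values of $c$ satisfy $d[X;cY]\le2\kappa$; fix one, $c_0$. Theorem~\ref{thm:GMT}(i), applied to $X/c_0$ and $Y$, gives a set $B$ with $d[U_B;Y]\ll\kappa$. In particular $H(Y)\le\log|B|+O(\kappa)$.

By the triangle inequality, $d[U_B;\lambda U_B]\ll\kappa$ for at least $q/2$ values $\lambda=c/c_0$. The collision probability of a random variable $Z$ is at least $e^{-H(Z)}$, so for these values
\[
E(B,\lambda B)\ge|B|^3/T,\qquad 1\le T=e^{O(\kappa)}.
\]
If $|B|<4T$, then $H(Y)\ll\kappa$. Otherwise, note that the energy is the sum of $|\ell\cap(B\times B)|^2$ over the lines $\ell$ of slope $\lambda$. Lines that are not $|B|/(2T)$-rich contribute at most $|B|^3/(2T)$, so the rich ones have at least $|B|^2/(2T)$ incidences. Summing over $\lambda$ and using \eqref{eq:ST} gives $q\ll T^3$. Hence $\log(q+1)\ll\kappa$.
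\end{proof}

The remaining two facts are needed only in Section 8. For random variables $U,V$, let $\P(U\mid V)$ denote the conditional probability of the value taken by $U$ given the value taken by $V$; it is itself a random variable. The ratio $\P(U\mid V)/\P(U\mid V,V')$ has mean at most $1$. Thus
\begin{equation}\label{eq:markov}
\P(U\mid V)\le t\,\P(U\mid V,V')\quad\text{except with probability at most }1/t.
\end{equation}

\begin{lemma}\label{lem:randomST}
Let $(p,\ell)$ be a random incident point-line pair in $\C^2$. For $Q,R\ge1$ and $\eta>0$, the event
\[
\P(p)\le\eta,\qquad \P(\ell\mid p)\le1/Q,\qquad \P(p\mid\ell)^2\le R\,\P(p)
\]
has probability $O\bigl((R/Q)^{1/3}+(R\eta)^{1/2}\bigr)$.
\end{lemma}

\begin{proof}
For integer powers of two $u\le2\eta$ and $w\le2/Q$, consider the pairs in the event with $u/2<\P(p)\le u$ and $w/2<\P(\ell\mid p)\le w$. Each has probability at most $uw$, and its line satisfies
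\[
\P(\ell)=\frac{\P(p)\P(\ell\mid p)}{\P(p\mid\ell)}\ge\theta:=\frac w4\sqrt{u/R}.
\]
Put $\alpha_u=u\,\#\{p:u/2<\P(p)\le u\}$ and $\beta_{u,w}=\theta\,\#\{\ell:\P(\ell)\ge\theta\}$. Then $\sum_u\alpha_u\le2$. Summing a geometric series for each line shows that $\sum_u\beta_{u,w}\ll1$ for each $w$, and $\sum_w\beta_{u,w}\ll1$ for each $u$. By Theorem~\ref{thm:ST}, the pairs under consideration have total probability
\[
\ll(Rw)^{1/3}(\alpha_u\beta_{u,w})^{2/3}+w\alpha_u+(Ru)^{1/2}\beta_{u,w}.
\]
Use $(\alpha_u\beta_{u,w})^{2/3}\ll\alpha_u+\beta_{u,w}$ and sum over $u$ and $w$.
\end{proof}

\section{Proof of Theorem 2}

We choose a valuation that detects the transcendental dilates and expand a random element of $A$ in digits. Dilation shifts the digits, so the entropy must be spread over many positions. Lemma~\ref{lem:level} applies at all these positions at once, and shows that the dilates have few possible leading digits. The same is true of their differences, and this bounds $|\Lambda|$.

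Passing to differences of dilates goes back to \cite{BKT}, and \eqref{eq:fibring} below is an iterated form of the fibring inequality of \cite{GMT,GGMT}. Entropy profiles on valuation trees, shifted by multiplication, are also used by Zhang, Zeng and Wang \cite{ZZW} at the places of a fixed number field.

\subsection{The Transcendence Degree}

Suppose that $t_1,\dots,t_r\in\Lambda$ are algebraically independent. Since $\log n>C_r\Psi_r(n,K)$, we may assume that $\log n/\log K$ is large in terms of $r$. It suffices to prove
\begin{equation}\label{eq:goal}
\log(|\Lambda|+1)\ll_r\Psi_r(n,K).
\end{equation}

Let $\Lambda'=\Lambda\cup\{0,1\}$, and let $\Delta$ be the set of nonzero differences of $\Lambda'$. By Pl\"unnecke--Ruzsa, $|A+A|\le K^2n$. For $\lambda,\lambda'\in\Lambda'$, the set $V=A\cup\lambda A\cup\lambda'A$ therefore satisfies $|A+V|\le3K^2n$, and
\[
|A-(\lambda-\lambda')A|\le|V+V-V|\le27K^6n.
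\]
Writing $X=U_A$ and $D=11\log K$, we obtain $d[X;\mu X]\le D$ for all $\mu\in\Delta$.

Assign to a nonzero polynomial in $\Q[t_1,\dots,t_r]$ its lexicographically least exponent vector. This defines a valuation, which we extend to a valuation $v$ of $\C$ with values in an ordered abelian group $G$. Its residue field $k$ has characteristic zero and cardinality at most that of $\C$, so we may regard $k$ as a subfield of $\C$. For $\gamma\in G$ let
\[
O_\gamma=\{z:v(z)\ge\gamma\},\qquad O_\gamma^+=\{z:v(z)>\gamma\}.
\]
Choose $\pi_\gamma$ of valuation $\gamma$, and use it to identify $O_\gamma/O_\gamma^+$ with $k$.

Conditioned on $X+O_\gamma=s$, the class $X+O_\gamma^+$ gives a $k$-valued random variable $X_{\gamma,s}$, defined up to translation. Put
\[
h(\gamma)=H(X+O_\gamma^+\mid X+O_\gamma)=\E_sH(X_{\gamma,s}).
\]
This vanishes unless $\gamma$ is the valuation of a difference of two elements of $A$. By the chain rule, $\sum_\gamma h(\gamma)=\log n$.

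For independent $X$ and $Y$, the chain rule and the fact that conditioning lowers entropy give
\[
H(X-Y)\ge\sum_\gamma H(X-Y+O_\gamma^+\mid X+O_\gamma,\,Y+O_\gamma).
\]
Take for $Y$ an independent copy of $\mu X$, where $\mu\in\Delta$ and $v(\mu)=a$. Let $c_\gamma(\mu)\ne0$ be the residue of $\mu\pi_\gamma/\pi_{\gamma+a}$. Subtracting $\frac12H(X)+\frac12H(Y)$, we find
\begin{equation}\label{eq:fibring}
\sum_\gamma\E_{s,s'}\,d\bigl[X_{\gamma+a,s}\,;\,c_\gamma(\mu)X_{\gamma,s'}\bigr]\le D,
\end{equation}
where $s,s'$ are independent and distributed as $X+O_{\gamma+a}$ and $X+O_\gamma$.

We draw two conclusions. Let $S=v(\Delta)$. First, since a Ruzsa distance is at least half the difference of the entropies,
\begin{equation}\label{eq:shift}
\sum_\gamma|h(\gamma+a)-h(\gamma)|
\le\sum_\gamma\E_{s'}|h(\gamma+a)-H(X_{\gamma,s'})|\le2D\qquad(a\in S).
\end{equation}
Second, let $q_a$ be the number of classes modulo $O_a^+$ occupied by the elements of $\Delta$ of valuation $a$. Choose $a\in S$ maximizing $q_a$, and put $\tau=\log(q_a+1)$. Representatives $\mu$ of these classes have distinct values $c_\gamma(\mu)$ for each $\gamma$. Averaging \eqref{eq:fibring} over them and applying Lemma~\ref{lem:level} gives
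\[
\sum_\gamma\E_{s'}\min(H(X_{\gamma,s'}),\tau)\ll D.
\]
By the second inequality in \eqref{eq:shift}, it follows that
\begin{equation}\label{eq:upper}
\sum_\gamma\min(h(\gamma),\tau)\ll D.
\end{equation}

We now bound this sum from below. Let $j=\lfloor\log n/(4D)\rfloor$ and
\[
g(\gamma)=\frac1{|S^{(j)}|}\sum_{b\in S^{(j)}}h(\gamma+b).
\]
Then $g\le\log n/|S^{(j)}|$ everywhere. Iterating \eqref{eq:shift} gives $\|g-h\|_1\le2jD\le\frac12\log n$, and so $\sum_\gamma\min(h(\gamma),g(\gamma))\ge\frac12\log n$. With $\theta=\min(1,\tau|S^{(j)}|/\log n)$ we have $\min(h,\tau)\ge\theta\min(h,g)$. Hence \eqref{eq:upper} yields
\[
\min\bigl(\log n,\ \tau|S^{(j)}|\bigr)\ll D.
\]
As $\log n/D$ is large, $\tau|S^{(j)}|\ll D$. The set $S$ contains $v(1)=0$ and the independent elements $v(t_1),\dots,v(t_r)$. Lemma~\ref{lem:growth} therefore gives
\[
\tau|S|\ll_r D/j^r\ll_r\Psi_r(n,K).
\]

Finally, partition $\Lambda'$ successively by the cosets of the groups $O_\gamma$. A part can split only on passing from $O_b$ to $O_b^+$ with $b\in S$. It then splits into at most $q_b+1\le e^\tau$ pieces, as one sees by subtracting a fixed element of the part. Thus $\log|\Lambda'|\le\tau|S|$, which proves \eqref{eq:goal}.

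\subsection{The Degree of the Number Field}

Let $r=1$, and take $C_1$ much larger than was needed above. By Theorem~\ref{thm:freiman}(i), a translate of $A$ has a subset $A'$ of size at least $K^{-O(1)}n\ge\sqrt n$ in the $\Q$-span of linearly independent numbers $\xi_1,\dots,\xi_d$, where $d\ll\log K$. For $\lambda\in\Lambda$ we have $|A'+\lambda A'|\le K^{O(1)}|A'|<|A'|^2$.

Let $R_\lambda$ consist of the pairs $(f,g)$ of rational linear forms in $d$ variables with $f(\xi)=\lambda g(\xi)$. By the last inequality it contains a nonzero pair, and in every nonzero pair both $f(\xi)$ and $g(\xi)$ are nonzero. Define $Z\subseteq\C^d$ by the quadratic equations
\[
fg'=f'g\qquad\bigl((f,g),(f',g')\in R_\lambda,\ \lambda\in\Lambda\bigr).
\]
Let $Z_0$ be a $\Q$-irreducible component containing $\xi$, and let $\zeta\in\C^d$ be a generic point of $Z_0$ over $\Q$. Then $\lambda^*=f(\zeta)/g(\zeta)$ does not depend on the nonzero pair $(f,g)\in R_\lambda$. The specialization $\zeta\mapsto\xi$ sends $\lambda^*$ to $\lambda$, so the numbers $\lambda^*$ are distinct and nonzero.

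Let $A^*$ be the image of $A'$ under the injective linear map $\xi_i\mapsto\zeta_i$. Each coincidence $a+\lambda b=a'+\lambda b'$ in $A'$ comes from a pair in $R_\lambda$, so it persists in $A^*$. Therefore $|A^*+\lambda^*A^*|\le K^{O(1)}|A^*|$. The first part of the proof, applied to $A^*$, shows that every $\lambda^*$ is algebraic.

The ring generated over $\Q$ by the $\lambda^*$ is thus a number field inside $\Q(Z_0)$, and specialization maps it isomorphically onto $\Q(\Lambda)$. Its degree is at most the number of geometric components of $Z_0$. By B\'ezout's inequality \cite{H}, a subset of $\C^d$ defined by quadrics has at most $2^d$ components. Hence the degree is $K^{O(1)}$. \qed

\section{Star Families and Parallel Families}

\begin{proposition}\label{prop:pieces}
There are absolute constants $\delta,C_0>0$ with the following property. Let $|A|=n$, let $2\le K\le n^\delta$, and let $L$ be a set of $n/K$-rich lines. There are a set $\Sigma$ of at most $K^{C_0}$ slopes and a partition $A=A_0\cup A_1\cup\dots\cup A_s$ such that:
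\begin{enumerate}
\item[(i)] for $i\ge1$, we have $|A_i|\ge K^{-C_0}n$ and $|A_i+A_i|\le K^{C_0}|A_i|$;
\item[(ii)] all but $O(n^2)$ incidences are \emph{good}, meaning that the slope $\lambda$ is in $\Sigma$, the point is in some $A_i\times A_j$ with $i,j\ge1$, and $|A_j-\lambda A_i|\le K^{C_0}n$.
\end{enumerate}
\end{proposition}

We begin by covering $L$ with few families, using the compositions $f^{-1}g$ as in \cite{E1,ABCP,PRRW}. Let $L'\subseteq L$ have $n$ elements. The sets $A\cap f(A)$, $f\in L'$, have size at least $n/K$. By Cauchy--Schwarz, at least $n^2/(2K^2)$ pairs of them meet in at least $n/(2K^2)$ points. For each such pair, $f^{-1}g$ is one of the $O(nK^6)$ lines that are $n/(2K^2)$-rich. A second application of Cauchy--Schwarz gives $\gg n^3/K^{10}$ solutions of $f^{-1}g=f'^{-1}g'$. By Theorem~\ref{thm:energy}, $L'$ contains a parallel or star family of size $\gg n/K^{20}$.

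Remove such families until fewer than $n$ lines remain. By \eqref{eq:ST} we remove $O(K^{23})$ families, and the remaining lines have at most $n^2$ incidences. Merge star families with the same center and parallel families with the same slope.

\subsection{Star Families}

We show that the star families have $O(n^2)$ incidences in total. This rests on a four-pencil estimate of the kind proved in \cite{CS,RW}, whose short proof we include.

Each star family has at most $2nK$ lines, since its lines are disjoint away from the center. Let $S_p$ be the set of grid points other than $p$ covered by the family with center $p$. Take distinct centers $p=(a,b)$ and $p'=(a',b')$, and put $S=S_p\cap S_{p'}$. Exchanging the axes if necessary, assume that $b\ne b'$.

There are at least $|S|^2/n$ triples $(x,x',y)$ with $(x,y),(x',y)\in S$. For such a triple, let $f$ be the line of the first family through $(x,y)$, and let $g$ be the line of the second through $(x',y)$. Then $(x,x')$ lies on $g^{-1}f$. The map $g^{-1}f$ determines $g$, which passes through the distinct points $(g^{-1}f(a),b)$ and $(a',b')$. It therefore determines $f$, and with $x$ it determines $y$. So distinct triples give distinct incidences between $A\times A$ and a set of at most $4n^2K^2$ lines. Theorem~\ref{thm:ST} gives $|S|^2/n\ll n^{8/3}K^2$, that is, $|S|\ll Kn^{11/6}$.

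For small $\delta$ it follows that
\[
\sum_p|S_p|\le n^2+\sum_{p\ne p'}|S_p\cap S_{p'}|\ll n^2+K^{47}n^{11/6}\ll n^2.
\]
The centers themselves contribute at most $|L|\ll n^2$ further incidences.

\subsection{Parallel Families}

Let $\Sigma$ be the set of slopes of the parallel families. Each family has at most $nK$ lines. If $I_\lambda(U,V)$ counts the incidences between the family of slope $\lambda$ and $U\times V$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
I_\lambda(U,V)^2\le nK\,E(\lambda U,V)\le nK\,E(U,U)^{1/2}E(V,V)^{1/2}.
\end{equation}
Use the Balog--Szemer\'edi--Gowers theorem to remove sets $A_1,\dots,A_s$ satisfying (i) from $A$, until the remainder $A_0$ has $E(A_0,A_0)\le n^3/K^{100}$. Then $s\le K^{O(1)}$. By \eqref{eq:CS}, the parallel families have $O(n^2)$ incidences with a coordinate in $A_0$.

The triples $(\lambda,i,j)$ with $i,j\ge1$ and $I_\lambda(A_i,A_j)<n^2/(s^2|\Sigma|)$ account for at most $n^2$ more. For every other triple, \eqref{eq:CS} gives $E(\lambda A_i,A_j)\ge K^{-O(1)}n^3$. Hence some set $W=A_j\cap(\lambda A_i+z)$ has size at least $K^{-O(1)}n$. By Ruzsa's inequality,
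\[
|A_j-\lambda A_i|\le\frac{|A_j+W|\,|\lambda A_i+W|}{|W|}\le\frac{|A_j+A_j|\,|A_i+A_i|}{|W|}\le K^{O(1)}n.
\]
This proves Proposition~\ref{prop:pieces}. \qed

\section{Theorem 2 Implies Theorem 1}

Decrease $\delta$ so that $\delta\le1/(4C_0)$. If $K>n^\delta$, then $K^2\le\exp(2\delta^{-r}\Psi_r(n,K))$, and \eqref{eq:ST} allows us to discard every incidence. Otherwise take the partition of Proposition~\ref{prop:pieces}, and discard the incidences that are not good.

Let $\Sigma_{ij}$ be the set of slopes of the good incidences in $A_i\times A_j$. Fix $\lambda_0\in\Sigma_{ij}$, if there is one. For $\lambda\in\Sigma_{ij}$, apply Pl\"unnecke--Ruzsa to $-A_j$ and $\lambda A_i\cup\lambda_0A_i$ to get
\[
|A_i+(\lambda/\lambda_0)A_i|\le K'|A_i|,\qquad K'=K^{O(1)}.
\]
We have $|A_i|\ge\sqrt n>|\Sigma|$, and therefore $\Psi_r(|A_i|,K')\ll_r\Psi_r(n,K)$. Apply Theorem~\ref{thm:dilates} to $A_i$ and $\lambda_0^{-1}\Sigma_{ij}$. Either the ratios of $\Sigma_{ij}$ generate a field of the required kind, or
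\[
|\Sigma_{ij}|\le\exp\bigl(O_r(\Psi_r(n,K))\bigr).
\]
In the second case discard the good incidences in $A_i\times A_j$, of which there are at most $|\Sigma_{ij}||A_i||A_j|$. Summing over $i$ and $j$ proves Theorem~\ref{thm:main}. \qed

\section{Constructing Sharp Examples}

Both constructions lie in the real plane and use one observation. If $|A-\lambda A|\le Kn/2$, then the lines of slope $\lambda$ that are not $n/K$-rich cover at most half of $A\times A$. So the rich lines of that slope have at least $n^2/2$ incidences.

\subsection{Theorems 1 and 2}

Let $t_1,\dots,t_r$ be algebraically independent reals. Let $B_R$ be the set of polynomials in $\Z[t_1,\dots,t_r]$ of degree less than $R$ in each variable, with coefficients of absolute value at most $e^R$. Take integers $\rho$ and $R$ with both $\rho$ and $R/\rho$ large in terms of $r$. Put $A=B_R$ and $\Lambda=B_\rho\setminus\{0\}$. Then $\log n\ge R^{r+1}$, and for $\lambda\in\Lambda$,
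\[
\log|A\pm\lambda A|\le(R+\rho)^r(R+O_r(\rho))=R^{r+1}+O_r(R^r\rho).
\]
We can thus choose $K$ with $\log K\ll_rR^r\rho$ and $|A\pm\lambda A|\le Kn/2$. For this choice,
\[
\log|\Lambda|\ge\rho^{r+1}\gg_r\Psi_r(n,K).
\]

If the constant and linear coefficients of $r+1$ polynomials form a nonsingular matrix, then the Jacobian criterion shows that their ratios have transcendence degree $r$. By the Schwartz--Zippel lemma, this matrix is singular for at most a proportion $(r+1)e^{-\rho}$ of the tuples from $B_\rho$. Consequently, a subset of $\Lambda$ whose ratios have transcendence degree less than $r$ has fewer than $|\Lambda|/4$ elements.

The rich lines with slopes in $\Lambda$ have at least $|\Lambda|n^2/2$ incidences. Whatever partition is used in Theorem~\ref{thm:main}, at least $|\Lambda|n^2/4$ of them must be discarded. So $\Psi_r$ is optimal up to a constant factor in Theorems~\ref{thm:main} and~\ref{thm:dilates}.

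\subsection{Theorem 3}

Let $\xi_0,\dots,\xi_m$ be reals that are linearly independent over $\overline\Q$, and let $A=\{\sum k_i\xi_i:1\le k_i\le N\}$, so that $n=N^{m+1}$. For integers $1\le a,b\le q$ we have $|bA-aA|\le(2q)^{m+1}n$. With $K=2(2q)^{m+1}$, the rich lines of slopes $a/b$ have
\[
\gg q^2n^2\gg n^2K^{2/(m+1)}
\]
incidences. A translate of an $F$-progression of rank at most $m$ lies in an affine $\overline\Q$-subspace of dimension $m$, so it contains at most $N^m$ points of $A$. As $N\to\infty$, boundedly many classes cover only $o(n^2)$ incidences. The threshold in Theorem~\ref{thm:rank} is therefore sharp up to the constant $C$.

\section{Connections to Freiman's Theorem}

We now prove Theorem~\ref{thm:rank}. Freiman's theorem will model the relevant parts of the grid by vector spaces over number fields. In dimension $m+1$ or more, the loss of richness is shared among $m+1$ planes, and in one of them it is too small for the Szemer\'edi--Trotter theorem.

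Fix $m,\eps,K$ and a large $C=C(m,\eps)$, and suppose that there is a counterexample for every $B$. Take an ultraproduct of counterexamples with $B\to\infty$. We obtain internal sets $A\subset{}^*\C$ and $L$, with $n$ unbounded. \emph{Bounded} will mean smaller in absolute value than some standard number. It suffices to produce finitely many internal classes as in the theorem, with $|P|/n$ bounded, since they then transfer to almost all the counterexamples.

Apply Proposition~\ref{prop:pieces}. The numbers $s$ and $|\Sigma|$ are standard. If $C$ is large, all but $\eps I(L)/2$ incidences are good.

\subsection{Progressions over Number Fields}

By Theorem~\ref{thm:freiman}(ii), each $A_i$ with $i\ge1$ is covered by boundedly many translates of a progression
\[
P_i=\Bigl\{\sum_{j\le d}k_j\xi_j:|k_j|\le N_j\Bigr\},\qquad d\ll\log K,
\]
whose volume is a bounded multiple of $n$. Choose $d$ minimal. Then every $N_j$ is unbounded. Moreover, the progression remains proper when the $N_j$ are multiplied by any standard integer, since otherwise we could lower $d$.

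Put $W=({}^*\Q)^d$, with basis $e_1,\dots,e_d$, and $\varphi(w)=\sum w_j\xi_j$. For standard $q\ge1$ let
\[
D_q=\{w\in W:qw\in({}^*\Z)^d,\ |w_j|\le qN_j\text{ for all }j\}.
\]
The union $D=\bigcup_qD_q$ is a vector space over $\Q$, and $\varphi$ is injective on it. Write $V_i=\varphi(D)$. By countable saturation, every internal subset of $V_i$ lies in a single $\varphi(D_q)$.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}
\item[(i)] If a good incidence in $A_i\times A_j$ has slope $\lambda$, then $\lambda V_i=V_j$.
\item[(ii)] Any finitely many numbers $\mu$ with $\mu V_i\subseteq V_i$ generate a standard number field $F$. The space $W$ has the structure of a vector space over ${}^*F$ for which $\varphi$ is linear. In particular $[F:\Q]\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Ruzsa's covering lemma, $P_i$ is covered by boundedly many translates of $A_i-A_i$, and $\lambda A_i$ by boundedly many translates of $A_j-A_j$. So $\lambda P_i$ meets a standard number $T$ of cosets of $V_j$. If $0,u,\dots,Tu\in P_i$, then two of $0,\lambda u,\dots,T\lambda u$ are congruent modulo $V_j$, whence $\lambda u\in V_j$. Such $u$ span $V_i$ over $\Q$, because the sides of $P_i$ are unbounded. Thus $\lambda V_i\subseteq V_j$, and the reverse inclusion follows by symmetry.

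(ii) Suppose that $\mu V_i\subseteq V_i$, and fix $j$. By saturation, the numbers $k\mu\xi_j$ with $0\le k\le N_j$ have coordinate vectors $w(k)$ in a single $D_q$. Injectivity gives $w(k+1)=w(k)+w(1)$, so $w(k)=kw(1)$ by internal induction. The $l$th entry of $w(1)$ is therefore at most $qN_l/N_j$ in absolute value.

Taking these vectors as columns gives a matrix $T_\mu$ that preserves $D$ and satisfies $\varphi T_\mu=\mu\varphi$. It is unique by injectivity, so $\mu\mapsto T_\mu$ is a homomorphism of $\Q$-algebras. The entries of $T_\mu$ have bounded denominators, and they become bounded after conjugation by $\operatorname{diag}(N_1,\dots,N_d)$. Its characteristic polynomial thus has standard rational coefficients, and $\mu$ is a root of it. Hence the given numbers generate a standard number field $F$. The matrices $T_\mu$ make $W$ a vector space over $F\otimes_\Q{}^*\Q={}^*F$.
\end{proof}

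The \emph{cell} of $x\in A_i$ is the coset $x+V_i$. There are finitely many cells, and the elements of $A\setminus A_0$ having a given cell form an internal set. The \emph{type} of a good incidence $((x,y),\ell)$ is the pair of cells of $x$ and $y$. By Lemma~\ref{lem:spaces}(i), $\ell$ maps the first cell onto the second. So \emph{on a fixed line, either cell determines the type}.

For each type, choose one of its incidences, with point $(x_0,y_0)$, slope $\lambda_0$, and $x_0\in A_i$. Every incidence of that type has
\[
x-x_0\in V_i,\qquad (y-y_0)/\lambda_0\in V_i,\qquad(\lambda/\lambda_0)V_i=V_i.
\]
Let $\tilde x,\tilde y\in D$ be the coordinates of the first two numbers; they all lie in one $D_q$. Let $F$ be generated by the ratios $\mu=\lambda/\lambda_0$, and call $\dim_{{}^*F}W$ the \emph{rank} of the type. In these coordinates, the incidences of this type on a given line satisfy an equation $\tilde y=T_\mu\tilde x+\tilde b$.

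A type of rank at most $m$ is a class of the kind required in Theorem~\ref{thm:rank}, with $P=\varphi(D_q)$. It remains to bound the contribution of the other types.

\subsection{Bounding the Rank}

Let $\I$ be the set of good incidences whose type has rank at least $m+1$. Suppose for a contradiction that $|\I|\ge\eps I(L)/2$. For each such type choose a flag of ${}^*F$-subspaces
\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_{m+1}\subseteq W,\qquad W_l=W_{l-1}+{}^*Fe_{j_l}.
\]
Let $(p,\ell)$ be uniform on $\I$, with $p=(x,y)$, and let $\lambda$ be the slope of $\ell$. Let $p_l$ record the type and the classes of $\tilde x,\tilde y$ modulo $W_l$. Thus $p_0$ is equivalent to $p$, and $p_{l-1}$ determines $p_l$.

Given $p_l$, the variable $p_{l-1}$ is a point of an affine plane over ${}^*F$. The line $\ell$ induces a line $\ell_l$ in that plane, passing through $p_{l-1}$ with slope $\lambda/\lambda_0$. We show that, with substantial probability, the three conditions of Lemma~\ref{lem:randomST} hold in one of these planes. Put $t=16m$ and $M=I(L)/n^2$.

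\emph{The points have small probability.} Let $N_*$ be the least of the lengths $N_j$ in all the progressions $P_i$, and let $\eta=N_*^{-1/2}$, which is infinitesimal. Fix the type, $\tilde y$, and all coordinates of $\tilde x$ except the $j_l$th. The points with these data share $p_l$ and have distinct $p_{l-1}$, so at most $1/\eta$ of them satisfy $\P(p_{l-1}\mid p_l)>\eta$. The number of possible data is at most a bounded multiple of $n^2/N_*$. Each point has probability at most $|\Sigma|/|\I|$, a bounded multiple of $n^{-2}$. So, except with infinitesimal probability,
\begin{equation}\label{eq:one}
\P(p_{l-1}\mid p_l)\le\eta\quad\text{for all }l.
\end{equation}

\emph{Many lines pass through each point.} Since $|\I|\ge\eps Mn^2/2$, we have $\P(\lambda\mid p)\le2t/(\eps M)$ except with probability $1/t$. By \eqref{eq:markov}, except with total probability $(m+2)/t$,
\begin{equation}\label{eq:two}
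\P(\ell_l\mid p_{l-1})=\P(\lambda\mid p_{l-1})\le\frac1Q\quad\text{for all }l,\qquad Q=\frac{\eps M}{2t^2}.
\end{equation}

\emph{The line is rich in one of the planes.} Let $J_x$ be the set of elements of $A\setminus A_0$ that have the same cell as $x$ and the same coordinates modulo $W_{m+1}$, and define $J_y$ likewise. Let $g$ count the incidences in $\I$ having the given values of $\ell$ and $p_{m+1}$. Then $\P(p\mid p_{m+1},\ell)=1/g$.

On a fixed line, either cell determines the type, and $T_\mu$ is an automorphism of $W/W_{m+1}$. Hence distinct values of $p_{m+1}$ on that line give disjoint sets $J_x$, and also disjoint sets $J_y$. It follows that
\[
\E\frac{|J_x|}{g},\ \E\frac{|J_y|}{g}\ \le\ \frac{|L|n}{|\I|}\le\frac{2K}\eps.
\]
Given $p_{m+1}$, the point $p$ lies in $J_x\times J_y$, so $\P(p\mid p_{m+1})\ge1/(t|J_x||J_y|)$ except with probability $1/t$. By Markov's inequality, except with total probability $3/t$,
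\[
\P(p\mid p_{m+1},\ell)^2\le t^3(2K/\eps)^2\,\P(p\mid p_{m+1}).
\]
Both conditional probabilities factor along the flag into $m+1$ terms. Thus some $l$ satisfies
\[
\P(p_{l-1}\mid p_l,\ell)^2\le\bigl(t^3(2K/\eps)^2\bigr)^{1/(m+1)}\,\P(p_{l-1}\mid p_l).
\]
The pair $(p_l,\ell)$ determines $\ell_l$. By \eqref{eq:markov}, after excluding a further event of probability at most $(m+1)/t$, we have for this $l$
\begin{equation}\label{eq:three}
\P(p_{l-1}\mid p_l,\ell_l)^2\le R\,\P(p_{l-1}\mid p_l),\qquad R=t^2\bigl(t^3(2K/\eps)^2\bigr)^{1/(m+1)}.
\end{equation}

The excluded events have probability at most $(2m+6)/t\le1/2$, up to an infinitesimal. So with probability at least $1/3$, conditions \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} hold together for some $l$. Apply Lemma~\ref{lem:randomST}, by transfer, conditionally on each value of $p_l$, and sum over $l$. Since $R\eta$ is infinitesimal, we obtain
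\[
1\ll(m+1)(R/Q)^{1/3}.
\]
This says that $M\ll_{m,\eps}K^{2/(m+1)}$, which is false if $C(m,\eps)$ is large enough. Hence $|\I|<\eps I(L)/2$, and Theorem~\ref{thm:rank} follows. \qed

\end{document}
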